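\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Scale}{\mathsf{Scale}}
\newcommand{\LB}{\mathsf{LayerBlock}}
\newcommand{\AB}{\mathsf{AcyclicBlock}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Computing Maximum-Weight Common Independent Sets of\\ Linear Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a faster deterministic algorithm for weighted linear matroid intersection. The input is a pair of $r\times n$ matrices over a field, with integer column weights of size at most $W$. With the matrix multiplication bounds announced in 2026, the algorithm runs in time $O(nr^{3/2+\varepsilon}\log 2W)$ for every $\varepsilon>0$. The best previous deterministic exponent of $r$ was $5/3$, and $3/2$ is the best known deterministic exponent for the unweighted problem. This closes a gap between the two problems that dates from the 1996 work of Gabow and Xu. With peer-reviewed multiplication bounds only, we lower the weighted exponent from $1.6669$ to $1.6214$. Our main tool is a sweep that maintains reachability in an acyclic exchange graph under pivots. It combines pointers that move in one direction with a column basis of the recent pivot rows.
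\end{abstract}

\section{Introduction}

\subsection{Linear Matroids, Common Independent Sets, and Weights}

Let $K$ be a field, and let $A_1,A_2$ be $r\times n$ matrices over $K$, with $r\leq n$, whose columns are indexed by the same set $E$. A set $I\subseteq E$ is a \emph{common independent set} if its columns are linearly independent in both matrices. \emph{Linear matroid intersection} asks for a largest such set. In the \emph{weighted} problem, we are also given $w:E\to\{0,\ldots,W\}$, and we maximize $w(I)=\sum_{e\in I}w(e)$. Bipartite matching and optimal branchings are special cases.

For bipartite matching, Gabow and Tarjan \cite{GT} showed that weights cost only a logarithmic factor over the Hopcroft--Karp bound \cite{HK}. No such result has been available for linear matroids. Gabow and Xu \cite{GX} gave deterministic algorithms with running times
\[
nr^{(5-\omega)/(4-\omega)}\quad\text{(unweighted)},\qquad nr^{(7-\omega)/(5-\omega)}\quad\text{(weighted)},
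\]
up to logarithmic factors, where $\omega$ is the matrix multiplication exponent. Hamada \cite{Ham} recently improved both bounds using rectangular multiplication, but a polynomial gap between them remained.

\subsection{Our Contributions}

Let $\omega(a)$ denote the exponent of multiplying an $m\times m^a$ matrix by an $m^a\times m$ matrix over $K$, so that $\omega=\omega(1)$. Set
\[
\eta:=\max\{\omega-9/4,\ \omega(1/2)-2\}\geq 0.
\]
We count field operations and operations on integers of $O(\log(nW))$ bits at unit cost.

\begin{theorem}\label{Thm:Main}
For every $\varepsilon>0$, a deterministic algorithm computes a maximum-weight common independent set in time $O(nr^{3/2+\eta+\varepsilon}\log 2W)$.
\end{theorem}

A series of 2026 preprints, listed in \cite[Section 1.2]{Ham}, gives $\omega\leq 9/4$ and $\omega(1/2)=2$ over every field, so that $\eta=0$. The proof of Theorem~\ref{Thm:Main} does not depend on them. The peer-reviewed bounds $\omega<2.3714$ \cite{ADV} and $\omega(0.32)=2$ \cite{VXXZ} give $\omega(1/2)<2.1$ by convexity, and hence $\eta<0.1214$. The resulting exponents of $r$ are as follows.

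\begin{center}
\begin{tabular}{lcccc}
\toprule
 & \multicolumn{2}{c}{Peer-reviewed bounds} & \multicolumn{2}{c}{2026 bounds}\\
 & Unweighted & Weighted & Unweighted & Weighted\\
\midrule
Gabow and Xu \cite{GX} & $1.6141$ & $1.7609$ & $11/7$ & $19/11$\\
Hamada \cite{Ham} & $1.5275$ & $1.6669$ & $3/2$ & $5/3$\\
Theorem~\ref{Thm:Main} & & $1.6214$ & & $3/2$\\
\bottomrule
\end{tabular}
\end{center}

Thus the gap closes under the 2026 bounds and narrows under the older ones. We do not improve the unweighted bound.

\paragraph{The Difficulty Caused by Weights}
All of these algorithms search for augmenting paths in a graph given by the nonzero entries of a matrix. Each augmentation changes the matrix by a sequence of pivots. To benefit from fast multiplication, one defers the pivots, which makes individual entries expensive to read. Without weights, the paths run through layers, and each relevant entry is affected by just one pivot per path. With weights, the graph is merely acyclic, and an entry can be affected by every pivot.

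\paragraph{The Sweep}
After each augmentation, we determine which nodes can still reach a sink, reading the matrix only in large tiles. Each row has a pointer recording how far it has been found to vanish. Later pivots can make the scanned part nonzero again, but that part stays in the span of the recent pivot rows. A column basis of those rows therefore detects whether it vanishes, and the pointer does not have to move back.

\paragraph{The Early Augmentations}
The sweep is fast enough for about $r^{3/4}$ augmentations. We perform the earlier ones in layered graphs, and stop each search at a bounded depth. To make progress regardless, we relax the optimality conditions on one small layer.

\subsection{Other Related Work}

Our scaling framework uses Frank's weight splitting \cite{Fra}, and follows \cite{GT,GX} in its approximate optimality conditions and its bound on total path length. Artificial basis columns, deferred pivots, and searching in topological order also come from \cite{GX}. Layered phases are due to Hopcroft and Karp \cite{HK} and, for matroids, to Cunningham \cite{Cun}. The independence of the layers under pivoting is used in \cite{GX} and \cite[Lemma 3.6]{Ham}. Charging work to a leading position that moves in only one direction is standard in matrix reduction for persistent homology \cite{ZC,LW}. We prove the forms of these facts that we need.

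With randomization, Harvey \cite{Har} solves the unweighted problem in time $O(nr^{\omega-1})$. Huang, Kakimura, and Kamiyama \cite{HKK} reduce the weighted problem to $W$ unweighted ones, which is effective when $W$ is small.

\subsection{Outline}

Section~\ref{Sec:Prelim} introduces tableaux and the exchange graph. Section~\ref{Sec:Scaling} gives the scaling algorithm, in terms of two blocking procedures. These are developed in Sections~\ref{Sec:Layered} and~\ref{Sec:Acyclic}. Section~\ref{Sec:Complexity} completes the proof of Theorem~\ref{Thm:Main}, and Section~\ref{Sec:Discussion} lists some remaining questions.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Notation and Matrix Arithmetic}

Fix $\varepsilon>0$. The notation $O^*(\cdot)$ hides a factor $r^{\eta+\varepsilon}$, into which we absorb powers of $\log r$. We use the following bounds, in which $m=\min(x,y)=O(r)$.
\begin{itemize}
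\item[(M1)] An $x\times z$ matrix and a $z\times y$ matrix can be multiplied in time $O^*(xy(1+z/\sqrt m))$.
\item[(M2)] If $\sqrt m\leq z=O(m)$, they can be multiplied in time $O^*(xy(z/\sqrt m)^{1/2})$.
\item[(M3)] A column basis of an $x\times y$ matrix can be found in time $O^*(xy\,m^{1/4})$. The same bound holds for inverting a square matrix.
\end{itemize}
For (M1), cut the product into products of shape $m\times\lceil\sqrt m\rceil\times m$. For (M2), cut it into products of shape $m\times z\times m$, and note that convexity gives $\omega(a)\leq 2+\eta+(a-1/2)/2$ for $1/2\leq a\leq 1$. Statement (M3) is fast Gaussian elimination \cite{IMH}.

\subsection{Common Bases: The Input to Our Algorithm}\label{Sec:Input}

Consider the matrices
\[
\begin{pmatrix}A_1&0&\Id&0\\0&A_2&0&\Id\end{pmatrix},
\qquad
\begin{pmatrix}A_2&0&0&\Id\\0&A_1&\Id&0\end{pmatrix},
\]
with column blocks indexed by $E$, a copy $E'$ of $E$, and sets $D_1,D_2$ of size $r$. Give weight $0$ to all columns outside $E$. Any common basis meets $E$ in a common independent set of $A_1,A_2$. Conversely, given a common independent set $I$, extend it to a basis of $(A_i\ \Id)$ using columns from $D_i$, for $i=1,2$. These columns, together with $I$ and its copy in $E'$, form a common basis. The set $D_1\cup D_2$ is also a common basis.

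This changes $r$ and $n$ by constant factors. Henceforth, we assume that $A_1$ and $A_2$ have rank $r$ and a known common basis, and we seek a common basis of maximum weight. Let
\[
H:=1+\tfrac12+\cdots+\tfrac1r,\qquad \Gamma:=\lceil 7rH\rceil=O(r\log r).
\]

\subsection{Tableaux and Their Lazy Representation}\label{Sec:Lazy}

The \emph{tableau} of a matrix $A$ with respect to a basis $B$ is $C=A_B^{-1}A$, with rows indexed by $B$. For column weights $c$, we say $B$ is \emph{$c$-maximal} if it has maximum weight among bases. By the standard optimality criterion for matroids, this holds if and only if $c(u)\geq c(v)$ whenever $C[u,v]\neq0$.

If $C[u,v]\neq 0$, a \emph{pivot} replaces $u$ by $v$ in $B$. It subtracts from $C$ the rank-one matrix
\[
(C[\cdot,v]-\mathbf e_u)\,C[u,\cdot]/C[u,v],
\]
where $\mathbf e_u$ is a standard basis vector, and renames row $u$ to $v$.

We store each tableau as an explicit matrix minus at most $\lceil\sqrt r\rceil$ rank-one terms. A row or column can then be read in time $O(n\sqrt r)$. By (M1), we can make the tableau explicit in time $O^*(nr)$, and we do so whenever the list of terms is full. Thus a pivot has amortized cost $O^*(n\sqrt r)$.

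\subsection{The Exchange Graph}

Our algorithm maintains a set $I\subseteq E$ and, for $i=1,2$, a set $S_i$ of artificial columns appended to $A_i$, such that $B_i:=I\cup S_i$ is a basis. Let $C_i$ be its tableau.

The \emph{exchange graph} has two \emph{sides}. The nodes of side $i$ are the columns of the extended matrix $A_i$: one node $e^i$ for each $e\in E$, and the elements of $S_i$. Those in $B_i$ are \emph{basic}. The elements of $S_1$ are \emph{sources}, and those of $S_2$ are \emph{sinks}. A \emph{tail} is a basic node of side $1$ or a nonbasic node of side $2$. All other nodes are \emph{heads}.

For a tail $a$ and a head $b$, let $T[a,b]$ be $C_1[a,b]$ if both are on side $1$, let it be $C_2[b,a]$ if both are on side $2$, and let it be $0$ otherwise. Given $\theta\in\{0,1\}$ and \emph{allowances} $\lambda:E\to\mathbb Z_{\geq0}$, the arcs are:
\begin{itemize}
\item an \emph{exchange arc} $a\to b$ of cost $0$, whenever $T[a,b]\neq 0$;
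\item an \emph{entering arc} $e^1\to e^2$ of cost $\theta-w(e)$, for $e\notin I$;
\item a \emph{leaving arc} $e^2\to e^1$ of cost $w(e)+\lambda(e)$, for $e\in I$.
\end{itemize}
Entering and leaving arcs are called \emph{element arcs}. They are the only arcs into tails and the only arcs out of heads. The graph has $O(n)$ nodes and $O(nr)$ arcs. The \emph{length} of a path is its number of arcs.

We also maintain an integer \emph{potential} $p$ on the nodes. Write $c_1=p$ on side $1$, $c_2=-p$ on side $2$, and $c(e)=c_1(e^1)+c_2(e^2)$. The \emph{slack} of an arc $a\to b$ is its cost plus $p(a)-p(b)$. An arc of slack $0$ is \emph{tight}. The state is \emph{feasible} if all slacks are nonnegative. Equivalently, each $B_i$ is $c_i$-maximal, and
\begin{equation}\label{Eq:Feasible}
c(e)\geq w(e)-\theta\quad(e\notin I),\qquad c(e)\leq w(e)+\lambda(e)\quad(e\in I).
\end{equation}
The \emph{tight matrix} $N$ is given by $N[a,b]=T[a,b]$ if $p(a)=p(b)$, and $N[a,b]=0$ otherwise.

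Pivoting on an exchange arc $u\to v$ makes $v$ a tail and $u$ a head. The exchange arcs at these two nodes become $v\to u$, an arc $v\to b$ for each other former arc $u\to b$, and an arc $a\to u$ for each other former arc $a\to v$. Every remaining entry $T[a,b]$ decreases by $T[a,v]T[u,b]/T[u,v]$.

\begin{proposition}\label{Prop:Pivot}
If all exchange arcs have nonnegative slack, then this remains true after a pivot on a tight exchange arc $u\to v$. For tails $a\neq u$ and heads $b\neq v$, the new tight matrix is
\begin{equation}\label{Eq:Schur}
N'[a,b]=N[a,b]-N[a,v]N[u,b]/N[u,v].
\end{equation}
\end{proposition}

\begin{proof}
Since $p(u)=p(v)$, the new arcs at $u$ and $v$ have the slacks of the arcs they replace. If $T[a,v]T[u,b]\neq0$, then $p(a)\geq p(v)=p(u)\geq p(b)$. Moreover, $p(a)=p(b)$ exactly when both $a\to v$ and $u\to b$ are tight. Both claims follow.
\end{proof}

An \emph{augmenting path} is a path of tight arcs from a source to a sink. Let its exchange arcs be $u_1\to v_1,u_2\to v_2,\ldots$, in order. The path is \emph{triangular} if the matrix $(N[u_i,v_j])$ is upper or lower triangular. To \emph{augment}, we pivot on these arcs in order, add to $I$ the elements of the entering arcs, remove from $I$ those of the leaving arcs, and delete the source and the sink of the path.

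\begin{proposition}\label{Prop:Augment}
Augmenting along a triangular path is well defined and preserves feasibility. Each element arc of the path is replaced by a reversed arc of slack at least $\theta$.
\end{proposition}

\begin{proof}
For $i,j>1$, triangularity gives $N[u_i,v_1]N[u_1,v_j]=0$. By \eqref{Eq:Schur}, the first pivot leaves these entries $N[u_i,v_j]$ unchanged. By induction, all of the pivots are possible, and they produce the bases $I\cup S_i$ for the new $I$ and $S_i$. Proposition~\ref{Prop:Pivot} handles the exchange arcs. The slacks of the two possible orientations of the arc of $e$ sum to $\theta+\lambda(e)$, which gives the last claim.
\end{proof}

\section{Weight Scaling}\label{Sec:Scaling}

\begin{definition}
A \emph{certificate} for a common basis $B$ and weights $w$ is a triple $(c_1,c_2,\lambda)$ of integer functions on $E$, with $\lambda\geq0$ and $\lambda(E)\leq rH$, such that $B$ is $c_i$-maximal for $A_i$ and \eqref{Eq:Feasible} holds with $I=B$, $c=c_1+c_2$, and $\theta=1$.
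\end{definition}

The algorithm $\Scale$ (Algorithm~\ref{Alg:Scale}) turns a certified basis for $\lfloor w/2\rfloor$ into one for $w$. It calls two procedures, which change the state only by augmenting along triangular paths:
\begin{itemize}
\item $\LB$ augments along shortest augmenting paths until none of that length remains.
\item $\AB$ requires that $\theta=1$ and that there be no cycle of tight arcs. It augments until no augmenting path remains, and leaves no cycle of tight arcs.
\end{itemize}

\begin{algorithm}[ht]
\caption{$\Scale$: Computes a Certified Basis for the Next Scale}\label{Alg:Scale}
\small
\begin{algorithmic}[1]
\Require Weights $w$; a common basis $B^0$ with certificate $(\bar c_1,\bar c_2,\bar\lambda)$ for $\lfloor w/2\rfloor$
\Ensure A common basis $I$ with certificate $(c_1,c_2,\lambda)$ for $w$, returned as soon as $S_1=\emptyset$
\State $c_1^0\gets 2\bar c_1+3$ and $c_2^0\gets 2\bar c_2$
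\State for $e\in B^0$, set $c_1^0(e)\gets\max\{c_1^0(e),\,w(e)-c_2^0(e)\}$
\State let $S_i$ consist of copies of the columns $B^0$ of $A_i$, with the same values of $c_i^0$
\State $I\gets\emptyset$, $c_i\gets c_i^0$, $\lambda\gets0$, $\theta\gets0$, $J\gets\lceil r^{1/4}\rceil$
\For{$j=1$ to $J$}
  \While{there is an augmenting path of length at most $4j-1$}
    \State $\LB$
  \EndWhile
  \State let $L_0=S_1,L_1,L_2,\ldots$ be the breadth-first layers of the graph of tight arcs
  \State choose $t\in\{3,7,\ldots,4j-1\}$ minimizing $|L_t|$
  \State add $1$ to $\lambda(e)$ for each $e^2\in L_t$, and add $1$ to $p$ outside $L_0\cup\cdots\cup L_t$\label{Line:Cut}
\EndFor
\State $\theta\gets1$
\For{$j=J+1,J+2,\ldots$}
  \State let $d(a)$ be the least total slack of a path from $S_1$ to $a$, and let $\delta\gets\min_{a\in S_2}d(a)$
  \State $p\gets p+\min(d,\delta)$\label{Line:Dual}
  \State $\AB$
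\EndFor
\end{algorithmic}
\end{algorithm}

We call the iteration with index $j$ \emph{round $j$}. It is \emph{early} if $j\leq J$ and \emph{late} otherwise. Lines~\ref{Line:Cut} and~\ref{Line:Dual} fix the potentials of the sources, and raise those of all remaining sinks by the same amount. Let $\Delta$ denote the total raise so far.

\begin{proposition}\label{Prop:Gap}
Throughout $\Scale$, the state is feasible, $\lambda(E)\leq rH$, and
\begin{equation}\label{Eq:Gap}
|S_1|\cdot\Delta\leq\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Doubling weights, adding a constant, and raising the weights of basis elements all preserve maximality. So $B^0$ is $c_i^0$-maximal, even in the presence of the copies $S_i$. Writing $c^0=c_1^0+c_2^0$, the input certificate gives
\begin{equation}\label{Eq:Start}
c^0(e)\geq w(e)\quad(e\in E),\qquad c^0(e)\leq w(e)+2\bar\lambda(e)+3\quad(e\in B^0).
\end{equation}
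In particular, the initial state is feasible.

Consider line~\ref{Line:Cut}. The layers $L_3,L_7,\ldots,L_{4j-1}$ consist of basic nodes of side $2$ and contain no sink. Hence $|L_t|\leq r/j$, and summing over $j$ gives $\lambda(E)\leq rH$. The change in $p$ lowers by $1$ the slacks of the arcs out of $L_0\cup\cdots\cup L_t$, and lowers no others. The tight ones among these are leaving arcs starting in $L_t$, and for them the change in $\lambda$ compensates. So this line preserves feasibility. The same is true of raising $\theta$, of line~\ref{Line:Dual} by the triangle inequality, and of augmentations by Proposition~\ref{Prop:Augment}.

Now let $f_i=c_i-c_i^0$. We have $c_i(B_i)\geq c_i(B^0)$ and $c_i^0(B^0)\geq c_i^0(B_i)$, so $f_i(B_i)\geq f_i(B^0)$. Also $f_1=0$ on $S_1$, $f_2=-\Delta$ on $S_2$, and $|S_1|=|S_2|$. Adding the two inequalities and writing $f=c-c^0$, we obtain
\[
|S_1|\cdot\Delta\leq f(I\setminus B^0)-f(B^0\setminus I).
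\]
By \eqref{Eq:Feasible} and \eqref{Eq:Start}, $f(e)\leq\lambda(e)$ for $e\in I$, and $-f(e)\leq2\bar\lambda(e)+4$ for $e\in B^0\setminus I$. The right side is therefore at most $3rH+4r\leq\Gamma$.
\end{proof}

\begin{proposition}\label{Prop:Scale}
$\Scale$ correctly computes a certified basis for $w$. Moreover:
\begin{enumerate}
\item[(i)] It has $O(\sqrt\Gamma)$ rounds, and each late round has at least one augmentation.
\item[(ii)] If $k_j$ is the number of augmentations in round $j$, then $\sum_{j'\geq j}k_{j'}\leq2\Gamma/j$ and $\sum_j jk_j\leq\Gamma H+r$.
\item[(iii)] It performs $O(\Gamma H)$ pivots.
\end{enumerate}
\end{proposition}

\begin{proof}
In a late round, $\delta\leq\Gamma$. Otherwise, line~\ref{Line:Dual} with $\Gamma+1$ in place of $\delta$ would preserve feasibility and contradict the proof of \eqref{Eq:Gap}. After line~\ref{Line:Dual}, an augmenting path exists.

Every cycle and every path from a source to a sink contains an entering arc. No entering arc is tight immediately after $\theta$ is raised. A change of potential does not alter the total slack of a cycle, so it creates no tight cycle. By induction, the requirements of $\AB$ hold at every call, and $\delta\geq1$ in every late round.

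Thus $\Delta\geq j-1$ at the start of round $j$. By \eqref{Eq:Gap} and $r\leq\Gamma$, at most $2\Gamma/j$ sources remain at that time. Taking $j=J+\lceil\sqrt\Gamma\rceil$ proves (i). The output is certified by Proposition~\ref{Prop:Gap}. By \eqref{Eq:Gap} again, the sum of the values of $\Delta$ at the $r$ augmentations is at most $\Gamma H$. This completes the proof of (ii).

A path in an early round $j$ has at most $2j$ exchange arcs, so (ii) bounds the early pivots. For the late ones, consider any augmentation, early or late, from a source $s$ to a sink $s'$. Suppose it has $\ell$ entering arcs, and hence $2\ell$ pivots, and that it changes $I$ to $I'$. Its slacks sum to $0$ and $\lambda\geq0$, so
\[
\theta\ell\leq w(I')-w(I)+p(s')-p(s)=w(I')-w(I)-c_1^0(s)-c_2^0(s')+\Delta.
\]
Sum this over all augmentations, and let $B$ be the final basis. We get
\[
\textstyle\sum\theta\ell\leq w(B)-c^0(B^0)+\Gamma H.
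\]
Since $w(B)\leq c^0(B)\leq c^0(B^0)$, statement (iii) follows.
\end{proof}

\section{Blocking in the Layered Case}\label{Sec:Layered}

During a call to either blocking procedure, we say a node is \emph{used} if it lies on a path along which that call has augmented. A path from a source to a sink that passes through a used node must contain the reversed element arc at that node. The same holds for a cycle.

\subsection{Maintaining Leading Entries}

The \emph{lead} of a nonzero row is its first nonzero column. Consider an $x\times y$ matrix subjected to a sequence of \emph{steps} of the following form:
\begin{enumerate}
\item Some columns are deleted.
\item All zero rows are deleted, and the leads of the other rows are reported.
\item Unless this is the last step, a row $u$ is chosen, with lead $v$. The matrix is updated by \eqref{Eq:Schur}, and row $u$ and column $v$ are deleted.
\end{enumerate}
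The choices may depend on earlier reports.

\begin{proposition}\label{Prop:Leads}
If $m=\min(x,y)\leq r$, then $k+1$ steps can be carried out in time
\[
O^*\bigl(xy(1+k^{3/4}m^{-1/4})\bigr).
\]
\end{proposition}

\begin{proof}
A pivot changes only rows that are nonzero at $v$, and only in columns from $v$ onward. So leads never move left.

Divide the steps into groups of sizes $1,2,4,\ldots$. A group has size $q\leq k+1\leq2m$. For this group, put $g=\min(q,m)$ and $\kappa=\lceil(mg)^{1/4}\rceil\leq\lceil\sqrt m\rceil$. It suffices to process the group in time $O^*(xy(1+g^{3/4}m^{-1/4}))$.

Store the matrix as an explicit matrix minus at most $\kappa$ rank-one terms. Make it explicit after every $\kappa$ pivots and at the end of the group. By (M1), this costs $O^*(xy(1+g/\kappa))$. Reading the pivot rows and columns costs $O(g\kappa(x+y))=O(xy\,g^{5/4}m^{-3/4})$. Both costs are within the bound, since $g\leq m$.

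Cut the columns into $g$ intervals of size at most $\lceil y/g\rceil$. Give each row a pointer, initially at the first interval. In each step, visit the intervals from left to right. At each one, evaluate the rows pointing to it on its undeleted columns, in batches of $\lceil x/g\rceil$ rows. If a row is nonzero there, we have found its lead. Otherwise we advance its pointer, and we delete the row if no interval is left.

Each row is evaluated at most $g+q\leq3g$ times in the group. There is at most one incomplete batch per interval and step, so there are $O(g^2)$ batches in total. By (M1), each costs $O^*(xy\,g^{-2}(1+\kappa\sqrt{g/m}))$. The bound follows.
\end{proof}

\subsection{The Procedure $\LB$}

We make the tableaux explicit, and compute the breadth-first layers $L_0=S_1,L_1,\ldots$ of the graph of tight arcs. Let $L_\ell$ be the first layer containing a sink. For each even $t<\ell$, we maintain the \emph{block} $N[L_t,L_{t+1}]$ using Proposition~\ref{Prop:Leads}. We then repeat the following:
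\begin{enumerate}
\item Visit the layers from $L_\ell$ down to $L_0$. In $L_\ell$, discard all nodes but the sinks. In the other layers, discard each head without a tight arc to a remaining node of the next layer, and each tail whose row in its block is zero on the remaining heads.
\item If no source remains, stop. Otherwise, start at a remaining source, and follow leads and element arcs to a sink. Augment along this path, pivot in each block, and discard the nodes of the path.
\end{enumerate}
Discarding a node affects only the layers and blocks of the current call.

\begin{proposition}\label{Prop:Layer}
$\LB$ meets its specification, and afterwards every augmenting path is longer than $\ell$. A call with $k$ augmentations takes time $O^*(nr+n(rk)^{3/4})$, apart from the cost of its pivots in the tableaux.
\end{proposition}

\begin{proof}
Label each node by the index $d$ of its layer, or by $\infty$ if it lies in none. When we pivot on $u\to v$, we swap the labels of $u$ and $v$. We claim that the following remains true:
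\begin{itemize}
\item[$(*)$] Every tight arc $a\to b$ satisfies $d(b)\leq d(a)+1$.
\end{itemize}
The new exchange arcs at $u$ and $v$ inherit $(*)$ through the swap. Any other new tight exchange arc $a\to b$ comes from tight arcs $a\to v$ and $u\to b$. In terms of the labels before the swap,
\[
d(b)\leq d(u)+1=d(v)\leq d(a)+1.
\]
A reversed element arc lowers the label. This establishes $(*)$.

By $(*)$, each chosen path has $N[u_i,v_j]=0$ for $i<j$, so it is triangular. The displayed inequalities also show that a pivot can change an entry of a block only if the pivot arc lies in that block. So the blocks are maintained correctly.

A discarded tail is zero on the remaining heads of its block, so later pivots do not change its row in that block. Hence a discarded unused node never again reaches a sink through unused nodes of successive layers. By $(*)$, an augmenting path has length at least $\ell$, and one of length $\ell$ raises the label at every arc. Such a path contains no reversed element arc, and so no used node. It follows that none exists when the procedure stops.

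Finally, one side of each block consists of basic nodes, so its smaller dimension is at most $r$. The larger dimensions of the blocks sum to $O(n)$. Summing the bounds of Proposition~\ref{Prop:Leads} gives the stated time. The remaining work is $O^*(nr)$ at the start and $O(n)$ per augmentation.
\end{proof}

\section{Blocking in the Acyclic Case}\label{Sec:Acyclic}

\subsection{The Procedure $\AB$}

We make the tableaux explicit, and compute a topological order $\prec$ of the graph of tight arcs. Since $\theta=1$, reversed element arcs are not tight. So used nodes lie on no augmenting path and on no tight cycle, and we ignore them for the rest of the call.

Call an unused node \emph{good} if it reaches a sink along tight arcs. $\AB$ repeats the following:
\begin{enumerate}
\item Compute the good nodes, using $\Sweep$ (Algorithm~\ref{Alg:Sweep} below).
\item If no source is good, stop. Otherwise, start at a good source, and repeatedly follow the tight arc to the $\prec$-first good out-neighbor, until a sink is reached. Augment along this path.
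\end{enumerate}

\begin{proposition}\label{Prop:Acyclic}
$\AB$ meets its specification. Throughout the call, the set of good nodes only shrinks, and every tight arc between good nodes goes forward in $\prec$.
\end{proposition}

\begin{proof}
We use induction on the augmentations. Let $X$ be the set of good nodes before an augmentation, and let $Z$ consist of the other unused nodes. Tight arcs within $X$ go forward, and there is no tight arc from $Z$ to $X$. The chosen path therefore has $N[u_j,v_i]=0$ for $i<j$, and is triangular. By \eqref{Eq:Schur}, its earlier pivots do not change row $u_j$ on the remaining heads. So $v_j$ is still the first tight out-neighbor of $u_j$ in $X$ when we pivot on $u_j\to v_j$.

We check that each pivot preserves both properties of $X$ and $Z$, among the nodes not yet pivoted. A new tight arc $a\to b$ comes from tight arcs $a\to v_j$ and $u_j\to b$. Since $v_j\in X$, we have $a\in X$ and $a\prec v_j$. If $b\in X$, then $v_j\prec b$ by the choice of $v_j$. Thus new arcs within $X$ go forward, and no new arc starts in $Z$.

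It follows that no node of $Z$ becomes good. A tight cycle would have to lie within $X$, where all arcs go forward, or within $Z$, where no arcs were added. So no tight cycle appears.
\end{proof}

\subsection{Computing the Good Nodes}

Suppose the call is made in round $j>r^{1/4}$. Set
\begin{equation}\label{Eq:Params}
g:=\bigl\lceil(\sqrt r/j)^{4/3}\bigr\rceil\leq\lceil r^{1/3}\rceil,\qquad h:=\lceil r^{3/5}\rceil=O(r/g).
\end{equation}
Cut the order $\prec$ into consecutive \emph{chunks} $V_1,\ldots,V_z$, with $z=O(g)$, each containing at most $\lceil r/g\rceil$ basic nodes and at most $\lceil n/g\rceil$ nonbasic nodes.

We maintain a set $U$ of \emph{candidates}. Initially it contains all nodes. Each sweep reduces it to the set of good nodes, and each augmentation removes the used nodes from it. By the proof of Proposition~\ref{Prop:Acyclic}, at the start of every sweep $U$ contains all good nodes, and tight arcs within $U$ go forward.

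\paragraph{Epochs and Pointers}
We divide the call into \emph{epochs}. For each side $i$, let $P_i$ be the matrix of the rows $N[u,\cdot]$ of the pivots on that side in the current epoch, each recorded just before its pivot. A new epoch begins before the first sweep, and before any sweep at which $P_1$ and $P_2$ together have more than $h$ rows. Thus each $P_i$ has at most $h$ rows during a sweep.

Each candidate tail $a$ has a pointer $\pi(a)$, which is set to $z$ at the start of an epoch and is never less than the index of the chunk containing $a$. We maintain the following invariant:
\begin{itemize}
\item[$(**)$] Let $a$ be a candidate tail on side $i$, and let $Y$ be the set of candidate heads on side $i$ in chunks of index greater than $\pi(a)$. Then $N[a,Y]$ lies in the row space of $P_i[\cdot,Y]$.
\end{itemize}

\begin{algorithm}[ht]
\caption{$\Sweep$: Reduces the Candidates to the Good Nodes}\label{Alg:Sweep}
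\small
\begin{algorithmic}[1]
\Require Candidates $U$, matrices $P_1,P_2$, and pointers $\pi$ satisfying $(**)$
\Ensure $U$ is the set of good nodes, and $(**)$ holds
\State $Q_1\gets\emptyset$, $Q_2\gets\emptyset$; unmark all nodes
\For{$t=z$ down to $1$}
  \For{$i=1,2$}
    \State $R_i\gets$ the tails $a\in U$ on side $i$ with $\pi(a)=t$
    \State $Y_i\gets Q_i\cup\{\text{heads on side $i$ in }U\cap V_t\}$
    \State read $N[R_i,Y_i]$\label{Line:Read}
  \EndFor
  \ForAll{$a\in U\cap V_t$, in decreasing order}
    \State keep $a$ if it is a sink, is marked, or has a tight element arc to a node of $U$
    \State also keep $a$ if $a\in R_i$ and $N[a,Y_i\cap U]\neq0$; otherwise remove $a$ from $U$
  \EndFor
  \For{$i=1,2$}
    \ForAll{$a\in R_i\setminus V_t$}
      \State \textbf{if} $N[a,Y_i\cap U]\neq0$ \textbf{then} mark $a$ \textbf{else} $\pi(a)\gets t-1$\label{Line:Move}
    \EndFor
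    \State $Q_i\gets$ the indices of a column basis of $P_i[\cdot,Y_i\cap U]$\label{Line:Basis}
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{Prop:Sweep}
The invariant $(**)$ always holds, and $\Sweep$ correctly computes the good nodes.
\end{proposition}

\begin{proof}
The invariant is vacuous at the start of an epoch, and it survives the removal of candidates. By \eqref{Eq:Schur}, a pivot adds to each row a multiple of the row that is appended to $P_i$. So it also survives pivots. It remains to analyze a sweep.

Assume inductively that when we reach $V_t$, the following hold:
\begin{itemize}
\item the candidates in later chunks are exactly the good nodes of those chunks;
\item all marked nodes are good;
\item $Q_i$ indexes a column basis of $P_i[\cdot,G_i]$, where $G_i$ is the set of good heads on side $i$ in later chunks.
\end{itemize}
Let $a\in R_i$. By $(**)$, $N[a,G_i]=\mu P_i[\cdot,G_i]$ for some row vector $\mu$. A vector that annihilates a column basis annihilates every column. Therefore
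\begin{equation}\label{Eq:Test}
N[a,G_i]=0\quad\Longleftrightarrow\quad N[a,Q_i]=0.
\end{equation}

Every unmarked candidate tail in $V_t$ has pointer $t$ at this stage. Indeed, its pointer started the sweep at $t$ or above, and line~\ref{Line:Move} lowered it at each later chunk at which it was read. Since tight arcs within $U$ go forward, \eqref{Eq:Test} shows that the candidates in $V_t$ are classified correctly in decreasing order.

Next, let $a\in R_i\setminus V_t$. If we mark $a$, then it has a tight arc to a good node, so it is good. If not, \eqref{Eq:Test} shows that its row vanishes on all candidate heads in $V_t,\ldots,V_z$. So $(**)$ holds with the pointer $t-1$. Finally, the columns $Y_i\cap U$ of $P_i$ span all columns indexed by good heads on side $i$ in $V_t,\ldots,V_z$. Line~\ref{Line:Basis} thus restores the hypothesis on $Q_i$.
\end{proof}

\begin{proposition}\label{Prop:SweepCost}
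The $k$ sweeps of an epoch take total time
\[
O^*\bigl(nrg^{1/4}+k(nrg^{-3/4}+nr^{3/4})\bigr).
\]
\end{proposition}

\begin{proof}
A \emph{tile} is a submatrix of $N$ on one side, indexed by at most $\lceil r/g\rceil$ basic nodes and at most $\lceil n/g\rceil$ nonbasic nodes. To read a tile, we evaluate the lazy tableau on these indices, and zero out the entries whose potentials differ. This requires a product of inner dimension $\lceil\sqrt r\rceil$. By (M2), it costs
\[
O^*(nr\,g^{-2}\cdot g^{1/4}).
\]

Let $(x,y)=(r,n)$ on side $1$ and $(x,y)=(n,r)$ on side $2$, so that the side has at most $x$ tails and at most $y$ heads. We have $|Q_i|\leq h$, so $|Y_i|=O(y/g)$ by \eqref{Eq:Params}. Line~\ref{Line:Read} therefore reads $O(1+|R_i|g/x)$ tiles.

Whenever a tail appears in $R_i$, either its pointer decreases or this is its last appearance in the sweep. So it appears $O(g+k)$ times in the epoch. There are $O(gk)$ visits to chunks, and hence $O(g^2+gk)$ tiles are read. These cost $O^*(nrg^{1/4}+knrg^{-3/4})$.

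By (M3), line~\ref{Line:Basis} costs $O^*((y/g)h^{5/4})$ per chunk, which is $O^*(nr^{3/4})$ per sweep. We keep the tails in lists indexed by their pointers. The remaining work is then $O(n)$ per sweep, plus time linear in the sizes of the tiles read.
\end{proof}

\section{Computational Complexity of Weighted Intersection}\label{Sec:Complexity}

\begin{proposition}\label{Prop:Total}
$\Scale$ runs in time $O^*(nr^{3/2})$.
\end{proposition}

\begin{proof}
We use the counts of Proposition~\ref{Prop:Scale} throughout, together with $\Gamma=O(r\log r)$.

\emph{Tableaux.} The initial tableaux cost $O^*(nr^{5/4})$. There are $O(\Gamma H)$ pivots. Each costs $O^*(n\sqrt r)$ by Section~\ref{Sec:Lazy}. In $\AB$, this also pays for reading the row of the pivot, which we need in order to choose the path and to extend $P_i$.

\emph{Early rounds.} Augmenting paths have length $3$ modulo $4$, so round $j$ makes at most $j$ calls to $\LB$. There are thus $O(J^2)=O(\sqrt r)$ calls and breadth-first searches, and their $O^*(nr)$ terms sum to $O^*(nr^{3/2})$.

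For the other term of Proposition~\ref{Prop:Layer}, consider the rounds with $2^t\leq j<2^{t+1}$. They make at most $4^{t+1}$ calls, with at most $2\Gamma/2^t$ augmentations in total. By H\"older's inequality, the sum of $k^{3/4}$ over these calls is at most
\[
(4^{t+1})^{1/4}(2\Gamma/2^t)^{3/4}=O(\Gamma^{3/4}2^{-t/4}).
\]
Summing over $t$ gives a cost of $O^*(nr^{3/4}\Gamma^{3/4})=O^*(nr^{3/2})$.

\emph{Late rounds.} There are $O(\sqrt\Gamma)$ of these. In each, we build the graph, update $p$, and compute $\prec$ in time $O^*(nr)$. For the update we use Dijkstra's algorithm with buckets, stopping at distance $\delta\leq\Gamma$. It remains to sum the bounds of Proposition~\ref{Prop:SweepCost}.

Round $j$ has $k_j+1\leq2k_j$ sweeps, and $g^{-3/4}\leq j/\sqrt r$ by \eqref{Eq:Params}. The terms charged to sweeps therefore sum to
\[
O^*\Bigl(n\sqrt r\sum_j jk_j+nr^{3/4}\sum_{j>J}k_j\Bigr)
=O^*\bigl(n\sqrt r\,\Gamma H+nr^{3/4}\,\Gamma/J\bigr)=O^*(nr^{3/2}).
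\]
The terms charged to the first epoch of each round sum to
\[
O^*\Bigl(nr\sum_{j=O(\sqrt\Gamma)}\bigl(1+(\sqrt r/j)^{1/3}\bigr)\Bigr)=O^*(nr^{3/2}).
\]
Every other epoch follows one with more than $h$ pivots, so there are $O(\Gamma H/h)$ of them. Since $g^{1/4}=O(r^{1/12})$, their terms sum to
\[
O^*(r^{2/5}\cdot nr\cdot r^{1/12})=O^*(nr^{89/60}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Apply the reduction of Section~\ref{Sec:Input}. Let $\hat w=\Gamma w$, and let $L$ be the least integer with $2^L>\Gamma W$. The known common basis has the certificate $(0,0,0)$ for the weights $\lfloor\hat w/2^L\rfloor=0$. Run $\Scale$ with the weights $\lfloor\hat w/2^t\rfloor$ for $t=L-1,\ldots,0$. This yields a common basis $B$ with a certificate $(c_1,c_2,\lambda)$ for $\hat w$.

Any common basis $B'$ satisfies $c(B')\leq c(B)$, so
\[
\hat w(B')-\hat w(B)\leq c(B'\setminus B)+r-c(B\setminus B')+\lambda(E)\leq r+rH<\Gamma.
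\]
The left side is a multiple of $\Gamma$, so $B$ is optimal.

Within a scale, each potential changes by at most $\Gamma$. Given the initialization in $\Scale$, all integers therefore have $O(\log(nW))$ bits. Since $L=O(\log r+\log 2W)$, the running time follows from Proposition~\ref{Prop:Total}.
\end{proof}

\begin{remark}[Maximum Cardinality]
Adding $rW+1$ to every weight of the original instance gives, within the same time bound, a heaviest set among the common independent sets of maximum cardinality. In particular, this finds a maximum-weight common basis whenever a common basis exists.
\end{remark}

\section{Discussion}\label{Sec:Discussion}

When $\eta=0$, the best deterministic bounds for weighted and unweighted linear matroid intersection now have the same exponent. We chose our parameters for this case, and have not optimized them for larger $\eta$. The algorithm depends on asymptotically fast matrix multiplication, and we have not implemented it.

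Both bounds remain above the randomized bound $O(nr^{\omega-1})$ for the unweighted problem. In our algorithm, the parameter $g$ falls to $1$ when about $\sqrt r$ augmentations remain, and each of these may then require reading the whole tableau. It remains open whether a deterministic algorithm can achieve an exponent below $3/2$, even without weights.

\end{document}
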